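\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$l$-very ample divisors without vanishing theorems]{$l$-very ample divisors on blown-up projective spaces, without vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the criterion of Dumitrescu and Postinghel for $l$-very ampleness on the blow-up of $\PP^n$ at general points. We show that the criterion has exactly one exception, the net of quadrics through seven points of $\PP^3$, and we prove all other cases under a slightly weaker hypothesis.
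\end{abstract}

\maketitle

\section*{Introduction}

The positivity of a line bundle can be measured by the finite subschemes on which its sections take arbitrary values. Schemes of length one test global generation, and schemes of length two test very ampleness. Schemes of length $l+1$ lead to the $l$-very ample bundles of Beltrametti, Francia and Sommese \cite{BFS}.

For blow-ups at points these properties have been investigated, among others, by Ballico and Coppens \cite{BC}, Coppens \cite{Co}, Di Rocco \cite{DR}, and De Volder and Laface \cite{DL}. Dumitrescu and Postinghel \cite[Theorem 2.2]{DP} gave a criterion for all $l$ on the blow-up of $\PP^n$ at any number of general points. Under a bound on the sum of the multiplicities, it says that $l$-very ampleness can be tested on lines. Their proof rests on vanishing theorems for systems of fat points \cite{BDP,DPv}, on an induction on $n$, and on a degeneration of the finite scheme.

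We prove the criterion without any of these tools. To pass from $l-1$ to $l$, we split the finite scheme by a hyperplane through $n-1$ of the points; this preserves the inequalities of the criterion. For $l=0$ we lower the degree, by removing either a hyperplane that misses a given point or a base point free system of quadrics. What is left has degree at most four and is settled by counting sections. The only results quoted in the proof are Bertini's theorem and the classical general position theorem for curves.

The individual tools are well known. Splitting a scheme into trace and residual goes back to Castelnuovo and underlies the Horace method \cite{Hi}; see \cite{HTT} for the related additivity of $l$-very ampleness. Products of hyperplanes are used in \cite{CTV,NT} to bound the regularity of fat points, and quadrics are removed inductively in \cite{DL}. Lemma \ref{simple points} is a form of the generalized trisecant lemma, cf.\ \cite{CC}. Our contribution is the induction that combines them.

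The statement in \cite{DP} needs one correction. Its hypotheses allow the quadrics through seven points of $\PP^3$, which have an eighth base point (Example \ref{cayley}). Theorem \ref{main} shows that there is no other exception, and Remark \ref{comparison} compares the two statements in detail.

Section \ref{prelim} fixes the notation and collects the classical facts we need. In Section \ref{lva} we state the criterion, establish three lemmas, and give the proof.

\section{Preliminary results}\label{prelim}

We work over an algebraically closed field of characteristic zero, and $n\ge2$.

\subsection{The blow-up of $\PP^n$}
Let $\pi\colon X_s\to\PP^n$ be the blow-up of general points $p_1,\dots,p_s$, with exceptional divisors $E_1,\dots,E_s$ and hyperplane class $H$. We shall use only finitely many generality conditions, depending on $n$ and $s$ alone. We impose them on every ordered subset of the points, so that points may be renumbered or forgotten.

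\begin{notation}
Put $E_I=\sum_{i\in I}E_i$. For a divisor
\[
D=dH-\sum_{i=1}^s m_iE_i,
\]
let $\sigma(D)$ be the number of non-zero $m_i$, and let $e(D)=\sum_i m_i-nd$. We say that $D$ \emph{separates} a finite scheme $Z\subset X_s$ if $H^0(\OO_{X_s}(D))\to H^0(\OO_Z(D))$ is onto.
\end{notation}

\subsection{Residual schemes and general points}
For an effective divisor $B$, let $\Res_BZ$ be the scheme with ideal $(\II_Z:\II_B)$.

\begin{lemma}\label{residual}
The lengths of $Z\cap B$ and $\Res_BZ$ add up to the length of $Z$. If $D$ separates $Z\cap B$ and $D-B$ separates $\Res_BZ$, then $D$ separates $Z$.
\end{lemma}

\begin{proof}
Multiplication by an equation of $B$ gives an exact sequence
\[
0\to\OO_{\Res_BZ}(D-B)\to\OO_Z(D)\to\OO_{Z\cap B}(D)\to0.
\]
The sections of $D$ that vanish on $B$ fill the left-hand term, and the sections of $D$ map onto the right-hand term.
\end{proof}

\begin{theorem}[General position theorem, {\cite[Ch.~III, \S1]{ACGH}}]\label{gpt}
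Let $C\subset\PP^r$, $r\ge2$, be an integral non-degenerate curve. A general hyperplane meets $C$ in $\deg C\ge r$ distinct points, any $r$ of which are linearly independent.
\end{theorem}

\begin{lemma}\label{simple points}
Let $L$ be a globally generated divisor on $X_a$ whose morphism is birational onto its image. If $b\le h^0(L)-n-1$, then $L-E_{a+1}-\dots-E_{a+b}$ is globally generated on $X_{a+b}$.
\end{lemma}

\begin{proof}
We may assume $b\ge1$. Let $V$ be the image of the morphism. It has codimension $c=h^0(L)-n-1\ge b$. By Bertini's theorem, a general $\PP^{c+1}$ cuts $V$ in an integral non-degenerate curve. By Theorem \ref{gpt}, a general $\Lambda\cong\PP^c$ therefore cuts $V$ in a reduced finite scheme of at least $c+1$ points, any $c+1$ of which are independent. So the span of any $b$ of them meets $V$, as a scheme, in those $b$ points only.

Consider the tuples $(v_1,\dots,v_b,\Lambda)$ in which the $v_j\in V\cap\Lambda$ are independent. They form a Grassmann bundle over an open subset of $V^b$, hence an irreducible variety, and this variety dominates the Grassmannian of all $\Lambda$. Thus $b$ general points of $V$ are cut out on $V$ by the hyperplanes containing them. Since $X_a\to V$ is an isomorphism over a neighbourhood of these points, $\OO(L)\otimes\II_{\{p_{a+1},\dots,p_{a+b}\}}$ is globally generated. Now blow up the $b$ points.
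\end{proof}

\section{$l$-very ample divisors on $X_s$}\label{lva}

\begin{definition}[\cite{BFS}]
Let $l\ge0$. A divisor is \emph{$l$-very ample} if it separates every finite scheme of length $l+1$. It then separates all shorter ones too.
\end{definition}

For $n=2$ and $s\le8$ these divisors are described in \cite{DR}. For $n=3$ and $l\le1$, with the points on an elliptic quartic, they are described in \cite{DL}. For $s\le2n$ the Mori cone of $X_s$ is spanned by the lines in the $E_i$ and the lines through two of the points \cite{AM}. The same lines give the inequalities below.

By a \emph{Cayley divisor} we mean $2H-E_I$ with $n=3$ and $|I|=7$.

\begin{theorem}[cf.\ {\cite[Theorem 2.2]{DP}}]\label{main}
Let $l\ge0$. If $D=dH-\sum_i m_iE_i$ is $l$-very ample on $X_s$, then
\begin{equation}\label{lines}
m_i\ge l\ \text{ for all } i,\qquad d-\sum_{j\in J}m_j\ge l\ \text{ for all } J\subset\{1,\dots,s\} \text{ with } |J|\le2.
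\end{equation}
Conversely, suppose that \eqref{lines} holds, that $D$ is not a Cayley divisor, and that either $s\le2n$ or
\begin{equation}\label{bound}
e(D)+l\le
\begin{cases}
n-2&\text{if } \sigma(D)=2n+1 \text{ or } d=l+2,\\
n-1&\text{otherwise.}
\end{cases}
\end{equation}
Then $D$ is $l$-very ample.
\end{theorem}

\begin{remark}\label{comparison}
In \cite{DP} the $m_i$ are positive, so $\sigma(D)=s$. For $s\ge2n+1$ the hypothesis there is $e(D)\le b_l$, where
\[
b_l=
\begin{cases}
n-2-l&\text{if } s=2n+1 \text{ or } (m_1,\dots,m_s)=(d-l-1,1,\dots,1),\\
n-1-l&\text{otherwise.}
\end{cases}
\]
If \eqref{lines} holds and $d=l+2$, then every $m_i$ equals $1=d-l-1$. Hence that hypothesis, together with \eqref{lines}, implies \eqref{bound}. So Theorem \ref{main} contains the criterion of \cite{DP}, apart from the Cayley divisor, for which the criterion is false.

Two degenerate situations deserve a word. For $s\ge2$ it is enough to take $|J|=2$ in \eqref{lines}, as is done in \cite{DP}, while for $s=1$ the condition $d-m_1\ge l$ has to be understood. For $n=1$ the blow-up is $\PP^1$, and only the degree of $D$ matters.
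\end{remark}

\begin{example}\label{cayley}
Take $n=3$, $l=0$ and $D=2H-E_1-\dots-E_7$. Then \eqref{lines} holds and $e(D)=1=b_0$. We have $h^0(D)=3$, so if $D$ were globally generated it would be pulled back from $\PP^2$, and $D^3$ would vanish. But $D^3=8-7=1$. The base point is the classical eighth point of a Cayley octad.
\end{example}

\subsection{Some technical lemmas}
Call $D$ \emph{$l$-admissible} if it satisfies \eqref{lines} and \eqref{bound}. When $s\le2n$, condition \eqref{bound} follows from \eqref{lines}. Indeed, splitting the indices into $n$ sets of size at most two gives $\sum_i m_i\le n(d-l)$, so that $e(D)+l\le0$. Our task is therefore to show that $l$-admissible divisors, other than Cayley divisors, are $l$-very ample.

The first lemma provides the hyperplanes to be removed.

\begin{lemma}\label{hyperplanes}
Let $q\in X_s$, and let $T$ be a set of $\min\{s,n+1\}$ indices.
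\begin{enumerate}
\item For each $i\in T$ there are $I\subset T$ and $B\in|H-E_I|$ with $i\in I$ and $q\notin B$. If $s>n$, then $|I|=n$.
\item Let $\xi\ni q$ be a scheme of length two. If $\xi$ lies in some $E_i$, assume that $i\in T$. Then there are $I\subset T$ and $B\in|H-E_I|$ such that $B\cap\xi$ is the reduced point $q$. If $s>n$, then $|I|=n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates in which the $p_j$, $j\in T$, are coordinate points.

(1) The $n$ coordinates that vanish at $p_i$ generate $\OO(H-E_i)$. One of them, say $x$, is non-zero at $q$ as a section of this bundle. Take $I=\{j\in T: x(p_j)=0\}$ and $B=\pi^*\{x=0\}-E_I$.

(2) If $\xi$ lies in no $E_i$, then $\pi$ embeds it, and its image spans a line $\ell\subset\PP^n$. Choose two coordinates $x,y$ that are independent on $\ell$. If $\xi\subset E_i$, then $\xi$ spans a line $\ell$ in $E_i\cong\PP^{n-1}$. The coordinates that vanish at $p_i$ are homogeneous coordinates on $E_i$, and we choose $x,y$ among them, again independent on $\ell$.

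In both cases some combination $z$ of $x$ and $y$ has a single simple zero on $\ell$, at the point given by $q$. Take $I=\{j\in T: x(p_j)=y(p_j)=0\}$ and $B=\pi^*\{z=0\}-E_I$. In the first case $\xi$ is disjoint from $E_I$. In the second, $B$ cuts the hyperplane $z=0$ on $E_i$. Either way $B\cap\xi=q$.
\end{proof}

The second lemma says that our subtractions respect the two cases in \eqref{bound}.

\begin{lemma}\label{subtract}
Let $D$ be $l$-admissible, with $m_1\ge\dots\ge m_s\ge1$. Let $D'=d'H-\sum_i m_iE_i+E_I$ satisfy \eqref{lines} for some $l'\ge0$. Assume that
\begin{enumerate}
\item each $i\in I$ has $i\le2n$ or $m_i\ge2$;
\item $d'-l'\ge\min\{3,d-l\}$;
\item $e(D')+l'\le e(D)+l$ if $s>2n$.
\end{enumerate}
Then $D'$ is $l'$-admissible.
\end{lemma}

\begin{proof}
There is nothing to prove unless $s>2n$ and $e(D')+l'=e(D)+l=n-1$. In that case \eqref{bound} gives $s\ge2n+2$ and $d-l\ne2$. As $d-l\ge m_1+m_2\ge2$, we obtain $d'-l'\ge3$.

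It remains to exclude $\sigma(D')=2n+1$. This would require $m_i=1$ for some $i\in I$, hence $m_{2n}=1$. So two of the non-zero multiplicities of $D'$ would equal $1$. By \eqref{lines}, the other $2n-1$ have average at most $(d'-l')/2$. This gives $e(D')+l'\le2-(d'-l')/2<1$, a contradiction.
\end{proof}

The third lemma starts the induction.

\begin{lemma}\label{low degree}
Let $D$ be $0$-admissible and not a Cayley divisor. Suppose that $\sigma(D)\le1$, or that $d\le3$, or that $d=4$ and at least three of the $m_i$ equal $2$. Then $D$ is globally generated.
\end{lemma}

\begin{proof}
Forget the points of multiplicity zero and order the $m_i$ decreasingly. If $s\le1$, then $D$ is a sum of copies of $H$ and $H-E_1$. So let $s\ge2$.

\smallskip
\emph{Case (1): $d\le3$.} Then $D$ is obtained by imposing $b$ simple points on one of the divisors $L$ below. The last column comes from \eqref{bound}.
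\[
\begin{array}{c|c|c}
L&h^0(L)-n-1&b\text{ is at most}\\ \hline
2H&n(n+1)/2&3n-2\\
3H&n(n+1)(n+5)/6&4n-1\\
3H-2E_1&(n^2-1)(n+6)/6&4n-3
\end{array}
\]
Each $L$ is the sum of $H$ and a globally generated divisor, so it defines a birational morphism. Comparing the columns, we see that Lemma \ref{simple points} covers everything except the Cayley divisor and, for $n=2$, the two divisors
\[
2H-E_1-\dots-E_4,\qquad 3H-2E_1-E_2-\dots-E_6.
\]
Both have $D^2=0$, so it is enough to find two members with no common component. For $j=2,3$, take the line $p_1p_j$. In the first system add the line through the other two points, and in the second add the smooth conic through the five points other than $p_j$.

In particular,
\begin{equation}\label{quadrics}
2H-E_I\text{ is globally generated if } |I|\le2n,\text{ or if } n\ge4\text{ and }|I|\le3n-2.
\end{equation}

\smallskip
\emph{Case (2): $d=4$.} There are $a\ge3$ double points and $b$ simple points, with $2a+b\le5n-1$. Dividing the simple points evenly, write $D=(2H-E_I)+(2H-E_J)$ with $|I|,|J|\le\lceil(2a+b)/2\rceil$. If $n\ge4$ or $2a+b\le4n$, then \eqref{quadrics} applies to both summands.

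Otherwise $n\le3$ and $2a+b>4n$. Condition \eqref{bound} rules out $(n,a,b)=(2,4,1)$ and $(3,7,0)$. Thus $a=b=3$ if $n=2$, and $a\le6$ if $n=3$. We apply Lemma \ref{simple points} to $L=2(2H-E_1-\dots-E_a)$, which is globally generated by \eqref{quadrics}. The number $h^0(L)-n-1$ is at least $3=b$ for $n=2$, and at least $31-4a\ge14-2a\ge b$ for $n=3$.

It remains to see that the morphism of $L$ is birational. For $n=2$ the class $L-H$ is effective, being that of a triangle. For $n=3$ it suffices to treat the smallest system, $a=6$. Two simple and four double points impose at most $18$ conditions on the $20$-dimensional space of cubics, so $L-(H-E_i-E_j)$ is effective for all $i\ne j$. Taking $p_1,\dots,p_4$ as coordinate points, we find that every ratio of two coordinates is a ratio of two sections of $L$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We begin with $l=0$.

\begin{proposition}\label{gg}
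Every $0$-admissible divisor $D$ that is not a Cayley divisor is globally generated.
\end{proposition}

\begin{proof}
We use induction on $d$, and we may assume $m_1\ge\dots\ge m_s\ge1$. By Lemma \ref{low degree} we may also assume $d\ge4$ and $s\ge2$. Put $m_3=0$ if $s=2$. The divisors $D'$ below have degree at least three, so none of them is a Cayley divisor.

\smallskip
\emph{Case (1): $m_2+m_3<d$.} Let $q\in X_s$. Lemma \ref{hyperplanes}(1) gives $B\in|H-E_I|$ with $q\notin B$ and $1\in I\subset\{1,\dots,n+1\}$. The divisor $D'=D-B$ satisfies \eqref{lines}: the sums that involve $m_1$ have dropped, and the others were already at most $d-1$. If $s>2n$, then $|I|=n$ and $e(D')=e(D)$. By Lemma \ref{subtract} and induction, $D'$ is globally generated. Hence $q$ is not a base point of $D=D'+B$.

\smallskip
\emph{Case (2): $m_2+m_3=d$.} Since $m_1+m_2\le d$, we have $m_1=m_2=m_3=k$ and $d=2k$. By Lemma \ref{low degree} we may assume $k\ge3$. Let $f$ be the number of $m_i$ equal to $k$. From $fk\le2nk+n-1$ we get $f\le2n+(n-1)/3$. So $f\le2n$ if $n\le3$, and $f\le3n-2$ if $n\ge4$. By \eqref{quadrics}, the divisor
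\[
Q=2H-E_1-\dots-E_t,\qquad t=\max\{f,\min\{s,2n\}\},
\]
is globally generated. Now $D'=D-Q$ has degree $2k-2$ and multiplicities between $0$ and $k-1$, so it satisfies \eqref{lines}. If $s>2n$, then $e(D')=e(D)+2n-t\le e(D)$. By Lemma \ref{subtract} and induction, $D'$ is globally generated, and so is $D=D'+Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An $l$-very ample divisor has at least $l+1$ independent sections on any smooth rational curve, so its degree there is at least $l$. Apply this to a line in $E_i$, and to the strict transform of a line that contains exactly the points $p_j$, $j\in J$. This gives \eqref{lines}.

For the converse, let $D$ be $l$-admissible and not a Cayley divisor. We use induction on $l+s$. By Proposition \ref{gg} we may assume $l\ge1$, and then $m_1\ge\dots\ge m_s\ge1$ after renumbering. The divisor $D$ is also $(l-1)$-admissible, so it separates all schemes of length at most $l$. Let $Z$ have length $l+1$. Choose a subscheme $\xi\subset Z$ of length two and a point $q\in\xi$.

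\smallskip
\emph{Case (1): $\xi\subset E_i$ for some $i$ with $m_i=1$.} Then $l=1$ and $Z=\xi$. On the blow-up of the points other than $p_i$, the divisor $D+E_i$ satisfies \eqref{lines} and $e(D+E_i)+1\le n-2$. By induction it is very ample there. Its sections that vanish at $p_i$ therefore span the cotangent space at $p_i$. In other words, the sections of $D$ restrict onto $H^0(\OO_{E_i}(1))$, so $D$ separates $Z$.

\smallskip
\emph{Case (2): $\xi$ lies in no such $E_i$.} Let $T$ consist of the first $\min\{s,n+1\}$ indices, with the last one replaced by $i$ if $\xi\subset E_i$ and $i>n+1$. Take $B\in|H-E_I|$ from Lemma \ref{hyperplanes}(2), and put $D'=D-B$. The degree has dropped by one and each multiplicity by at most one, so $D'$ satisfies \eqref{lines} for $l-1$. If $s>2n$, then $|I|=n-1$ and $e(D')=e(D)+1$. By Lemma \ref{subtract}, $D'$ is $(l-1)$-admissible.

\smallskip
\emph{Case (2.a): $D'$ is not a Cayley divisor.} By induction $D'$ is $(l-1)$-very ample. Since $B$ meets $Z$ and does not contain it, both $Z\cap B$ and $\Res_BZ$ have length at most $l$. By Lemma \ref{residual}, $D$ separates $Z$.

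\smallskip
\emph{Case (2.b): $D'$ is a Cayley divisor.} Then $n=d=3$. By \eqref{lines} we have $l=1$ and all $m_i=1$, so $Z=\xi$ and $s=7+|I|=9$. Call a pair $\{i,j\}$ \emph{good} if some member of $|H-E_i-E_j|$ cuts $\xi$ in the reduced point $q$. As $\xi$ lies in no exceptional divisor, Lemma \ref{hyperplanes}(2) shows that any four indices contain a good pair. If the good pairs were disjoint, deleting one index from each would leave at least five indices containing no good pair. So two good pairs overlap, say $\{7,9\}$ and $\{8,9\}$.

For the two corresponding choices of $B$, the divisor $D-B$ is $Q-E_8$ or $Q-E_7$, where $Q=2H-E_1-\dots-E_6$. The point $q'=\Res_B\xi$ is the same for both. By \eqref{quadrics}, $Q$ defines a morphism, which contracts $E_7$ and $E_8$ to distinct points because $p_7$ and $p_8$ are general. One of these two points differs from the image of $q'$. Hence $Q-E_7$ or $Q-E_8$ has a section that does not vanish at $q'$. With the corresponding $B$, Lemma \ref{residual} shows that $D$ separates $Z$.
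\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} C. Araujo and A. Massarenti, \emph{Explicit log Fano structures on blow-ups of projective spaces}, arXiv:1505.02460.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem{BC} E. Ballico and M. Coppens, \emph{Very ample line bundles on blown-up projective varieties}, Bull. Belg. Math. Soc. Simon Stevin 4 (1997).

\bibitem{BFS} M. Beltrametti, P. Francia and A. J. Sommese, \emph{On Reider's method and higher order embeddings}, Duke Math. J. 58 (1989), 425--439.

\bibitem{BDP} M. C. Brambilla, O. Dumitrescu and E. Postinghel, \emph{On a notion of speciality of linear systems in $\PP^n$}, Trans. Amer. Math. Soc. 367 (2015), 5447--5473.

\bibitem{CTV} M. V. Catalisano, N. V. Trung and G. Valla, \emph{A sharp bound for the regularity index of fat points in general position}, Proc. Amer. Math. Soc. 118 (1993), 717--724.

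\bibitem{CC} L. Chiantini and C. Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. 354 (2002), 151--178.

\bibitem{Co} M. Coppens, \emph{Very ample linear systems on blowings-up at general points of smooth projective varieties}, Pacific J. Math. 202 (2002), no.~2.

\bibitem{DL} C. De Volder and A. Laface, \emph{A note on the very ampleness of complete linear systems on blowings-up of $\PP^3$}, in: Projective varieties with unexpected properties, de Gruyter, 2005, 231--236.

\bibitem{DR} S. Di Rocco, \emph{$k$-very ample line bundles on del Pezzo surfaces}, Math. Nachr. 179 (1996), 47--56.

\bibitem{DP} O. Dumitrescu and E. Postinghel, \emph{Positivity of divisors on blown-up projective spaces, I}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023), 599--618. Statements are quoted from arXiv:1506.04726.

\bibitem{DPv} O. Dumitrescu and E. Postinghel, \emph{Vanishing theorems for linearly obstructed divisors}, J. Algebra 477 (2017), 312--359.

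\bibitem{HTT} Y. Hinohara, K. Takahashi and H. Terakawa, \emph{On tensor products of $k$-very ample line bundles}, Proc. Amer. Math. Soc. 133 (2005), 687--692.

\bibitem{Hi} A. Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. 50 (1985), 337--388.

\bibitem{NT} U. Nagel and B. Trok, \emph{Segre's regularity bound for fat point schemes}, arXiv:1611.06279.

\end{thebibliography}

\end{document}
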